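\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Global stability and quantum lifetime of the chiral time crystal in an open Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open chiral Dicke model supports mean-field limit cycles of either chirality, which have been proposed as continuous time crystals. We determine exactly which cycles are stable, and prove that every stable cycle survives in the full atom-cavity master equation for a time proportional to the atom number $N$, with a prefactor given in closed form. Under an explicit condition on the couplings, the cycle attracts almost every mean-field trajectory, and the spin autocorrelation of every quantum stationary state is a single damped rotation, up to an error of order $N^{-1/2}$ uniformly in time. The two chiralities are not equally robust. One is stable wherever it exists, while the other can lose stability and leave a phase with no stable steady state or rigidly rotating solution.
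\end{abstract}

\maketitle

A continuous time crystal oscillates spontaneously, with a coherence time that diverges with system size~\cite{WO,Iemini}. Atoms in lossy cavities are a natural setting for such order~\cite{Kongkhambut}, and their mean-field equations are exact at fixed time as $N\to\infty$~\cite{Carollo}. A mean-field limit cycle is nevertheless only a first step. The cycle must attract, and it must withstand quantum noise over times that grow with $N$. The expected decay mechanism is phase diffusion, which has been studied in quantum oscillators by semiclassical and numerical methods~\cite{Dutta,ChenClerk,Chen} and proved for classical ones~\cite{Giacomin}.

Yegovtsev, Choudhury, and Liu recently found exact limit cycles (LCs) of opposite chirality in the dissipative version~\cite{YCL} of their chiral Dicke model~\cite{YCL0}. Their evidence that the LCs attract came from numerical trajectories, and they left the dependence of the lifetime on $N$ open. The finite-$N$ problem is delicate even at equal couplings, where the model is that of Ref.~\cite{Moodie}. There, a fourth-order atom-only theory predicts a decay rate that stays finite as $N\to\infty$~\cite{Palacino}, whereas numerics that retain the cavity memory show it closing~\cite{Debecker}. Two questions therefore remain: (a) when do the chiral LCs govern the long-time dynamics, and (b) how long do they live at finite $N$?

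In this Letter, we address both without eliminating the cavity. We obtain a necessary and sufficient stability criterion for the LCs, and we construct a Lyapunov function that proves global attraction in an explicit region. We then show that the quantum lifetime is $N/\mathcal D$, compute $\mathcal D$ exactly, and establish time-crystalline order in the stationary state. All three results follow from writing the two cavity modes as one second-order filter acting on the spin. Complete proofs are given in the Supplemental Material (SM).

\emph{Model:} We consider a collective spin of length $N/2$ with Hamiltonian
\begin{equation}
\begin{split}
H={}&\omega_c(\hat a_1^\dagger\hat a_1+\hat a_2^\dagger\hat a_2)+\omega_zS^z\\
&+N^{-1/2}\big(g_1\hat a_1S^++g_2\hat a_2S^-+{\rm H.c.}\big)
\end{split}
\end{equation}
and Liouvillian $\mathcal L\rho=-i[H,\rho]+\kappa\sum_j(2\hat a_j\rho\hat a_j^\dagger-\{\hat a_j^\dagger\hat a_j,\rho\})$. All five parameters are positive. We write $\langle\hat a_j\rangle=\sqrt N\alpha_j/2$, $\langle S^-\rangle=Ns/2$ and $\langle S^z\rangle=Nz/2$, so that $|s|^2+z^2=1$. With $E=g_1\alpha_1+g_2\alpha_2^*$, the mean-field equations are
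\begin{equation}\label{mf}
\begin{aligned}
\dot\alpha_1&=-(\kappa+i\omega_c)\alpha_1-ig_1s,\\
\dot\alpha_2&=-(\kappa+i\omega_c)\alpha_2-ig_2s^*,\\
\dot s&=-i\omega_zs+iEz,\qquad \dot z=\im(Es^*).
\end{aligned}
\end{equation}
They are invariant under a common phase rotation of $(\alpha_1,\alpha_2^*,s)$. The two poles $z=\mp1$ with an empty cavity are the normal and inverted steady states.

We first recall the solutions of Ref.~\cite{YCL}. Set $g_\pm=g_1^2\pm g_2^2$ and $R=\kappa^2+\omega_c^2$. A rigid rotation $s=s_0e^{-i\omega t+i\phi}$ at height $z_0$ requires
\begin{equation}\label{cycle}
\begin{gathered}
g_-(\omega^2+R)+2\omega_cg_+\omega=0,\\
z_0=\frac{\omega-\omega_z}{G},\qquad G=\frac{\omega_cg_+}{R+\omega^2},
\end{gathered}
\end{equation}
and exists when $\omega$ is real and $s_0^2=1-z_0^2>0$. Let $K=R-\omega^2$. We call the root with $K>0$ slow and the root with $K<0$ fast. The slow root gives the phases ${\rm CLC}_\pm$ of Ref.~\cite{YCL}, with $\pm=\operatorname{sign}\omega=\operatorname{sign}(g_2-g_1)$. At $g_1=g_2$ it gives the superradiant state, which we treat as the cycle with $\omega=0$. Unless stated otherwise, $\omega$ is the slow root, and $\omega_f=R/\omega$ is the fast one.

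\emph{Stability of the limit cycles:} In the frame rotating at $\omega$, the cavity detunings are $\Delta_{1,2}=\omega_c\mp\omega$. We introduce coordinates $(y,u)$ through $\alpha_1=-ig_1[u+(\kappa-i\Delta_2)y]$ and $\alpha_2^*=ig_2[u+(\kappa+i\Delta_1)y]$. Equation~\eqref{cycle} gives $g_-=-2G\omega$, and Eq.~\eqref{mf} becomes
\begin{equation}\label{rot}
\begin{gathered}
\dot y=u,\qquad \dot u+2\kappa u=s-r,\\
\dot s=iG(z_0s-zr),\qquad \dot z=-G\im(rs^*),
\end{gathered}
\end{equation}
where $r=-E/G=Ky-2i\omega(u+\kappa y)$. The LC is now the circle of fixed points $u=0$, $r=s$, $z=z_0$. We call it stable if its five transverse eigenvalues have negative real parts. Define
\[
k=2\kappa,\quad a=3\omega-\omega_z,\quad b=2\omega-\omega_z,\quad\sigma=G^2s_0^2 .
\]

\textbf{Result I.} \emph{The fast cycle is unstable wherever it exists. The slow cycle is stable if and only if}
\begin{multline}\label{crit}
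\big[K^2+k^2b^2+(k^2+\tfrac K2)\sigma\big]\\
\times\big[(k^2+a^2)(K+b\omega)+(\tfrac K2+a\omega)\sigma\big]\\
>\tfrac K2(k^2+K+a\omega)^2\sigma .
\end{multline}
\emph{This always holds if $g_1\ge g_2$, and it holds for all couplings if $\omega_z\le\sqrt R$.}

The last bound is sharp at weak dissipation. For any $\omega_z>\omega_c$, part of ${\rm CLC}_+$ is unstable once $\kappa$ is small enough. For $\omega_z>2\sqrt R$, part of it is unstable at any $\kappa$. The phase diagrams of Ref.~\cite{YCL}, drawn at $\omega_z=\omega_c$, thus lie just inside the regime where existence implies stability. Where Eq.~\eqref{crit} becomes an equality, a pair of eigenvalues lies on the imaginary axis.

This instability produces a further phase. Take $\omega_c=\kappa=1$, $\omega_z=8$, $g_1^2=16.4$ and $g_2^2=24.4$. The slow cycle exists but is unstable, the fast cycle does not exist, and both poles are unstable. The same holds for all nearby parameters. Trajectories are bounded, so the long-time motion there is generically neither static nor a rigid rotation.

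\emph{Global phase diagram:} The function
\begin{equation}\label{V0}
V_0=\tfrac12K|u|^2+\tfrac12|s-r|^2+\tfrac12(z-z_0)^2
\end{equation}
vanishes precisely on the slow cycle and obeys
\begin{equation}\label{V0dot}
\dot V_0=-2\kappa\big[K|u|^2+\omega\im(u^*\dot u)\big].
\end{equation}
A component of $u$ at laboratory frequency $\nu$ contributes $(R-\omega\nu)|u|^2$ to the bracket. Hence $V_0$ is fed only by motion at frequencies beyond $\omega_f$. The spin cannot sustain such motion unless the cavity field is strong, and the field is asymptotically bounded by
\begin{equation}
E_m=\min\{g_+/\kappa,\ \omega_z+3g_+/\omega_c\}.
\end{equation}
In the SM we turn this observation into a polynomial correction to $V_0$ that makes it monotone.

\textbf{Result II.} \emph{Suppose that the slow cycle exists, and that either $\omega=0$ or}
\begin{equation}\label{glob}
(|\omega_f|-\omega_z)(\omega_f^2-R)>G\sqrt{4R^2+E_m^2(\omega_f^2+4\kappa^2)}.
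\end{equation}
\emph{Then the cycle is stable. Every solution of Eq.~\eqref{mf} converges to it, except for a set of measure zero that converges to a pole.}

The condition covers the whole superradiant line and an open region on both sides. It includes the two examples in Fig.~2 of Ref.~\cite{YCL}, where $\omega_c=\omega_z=\kappa=1$. For $(g_1,g_2)=(1.5,1)$ the two sides of Eq.~\eqref{glob} are about $79$ and $26$, and for $(1,1.15)$ they are about $2700$ and $39$. In the fast-cavity regime
\begin{equation}\label{fast}
\omega_z\le\sqrt R/3,\qquad g_1^2+g_2^2\le R/3,
\end{equation}
the condition holds wherever the slow cycle exists. In this regime both chiral phases are globally attracting throughout, and neither coexists with another attractor.

\emph{Quantum lifetime:} We now return to the master equation. Define
\begin{equation}\label{D}
\boxed{\ \mathcal D=\frac{(K^2+4\kappa^2\omega^2)^2}{4\kappa\omega_c\,G\,s_0^2\,K^2}\ }
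\end{equation}
and $\lambda_N=-i(\omega+\varpi/N)-\mathcal D/N$. The real, $N$-independent shift $\varpi$ is defined in Eq.~\eqref{shift}.

\textbf{Result III.} \emph{(i) Let the atoms and both modes start in coherent states centered at a point of any stable cycle. For every $m$ there is a constant $C_m$ such that}
\begin{equation}\label{life}
\sup_{0\le t\le N^m}\Big|\frac{2\langle S^-(t)\rangle}{N}-s(0)e^{\lambda_Nt}\Big|\le\frac{C_m}{\sqrt N}.
\end{equation}
\emph{(ii) Under the hypotheses of Result II, there is a constant $C$ such that every stationary state of $\mathcal L$ satisfies}
\begin{equation}\label{corr}
\sup_{t\ge0}\Big|\frac{4\langle S^-(t)S^+(0)\rangle}{N^2}-s_0^2e^{\lambda_Nt}\Big|\le\frac{C}{\sqrt N}.
\end{equation}

The lifetime is therefore $\tau=N/\mathcal D$. Part (i) also applies in the multistable regions. Part (ii) needs no state preparation: as $N\to\infty$, the stationary autocorrelation tends to the undamped rotation $s_0^2e^{-i\omega t}$. For $\omega\neq0$ this is continuous time-crystalline order, and its sense of rotation is the chirality.

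The proof uses the Husimi distribution, which obeys an exact second-order equation in Dicke models~\cite{AH}. Its diffusion matrix is indefinite, so results for classical diffusions do not apply directly. The distribution itself is positive, however, and this suffices for Lyapunov estimates. We show that it concentrates on the cycle, with the uncertainty principle preventing it from accumulating at the unstable poles. The asymptotic phase of the cycle then gives an approximate eigenoperator of $\mathcal L^\dagger$.

In terms of the photon number per mode, $\bar n=NGs_0^2/(8\omega_c)$, Eq.~\eqref{D} reads
\begin{equation}
\tau=\frac{32\kappa\omega_c^2K^2}{(K^2+4\kappa^2\omega^2)^2}\,\bar n .
\end{equation}
Thus the lifetime per photon depends only on $\kappa$, $\omega_c$ and $|\omega|$, and is the same for both chiralities. It tends to zero as $K\to0$, where the slow and fast roots merge. For the example $(g_1,g_2)=(1,1.15)$ above, $\tau\approx N/2$. On the line $g_1=g_2=g$ we obtain $\mathcal D=R^3/(8\kappa\omega_c^2g^2s_0^2)$. The superradiant coherence therefore decays at a rate that vanishes as $1/N$, in agreement with the trend in Ref.~\cite{Debecker}. The residual rate found in Ref.~\cite{Palacino} is absent from this correlation function in the full model.

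\emph{Conclusions and outlook:} We have shown that the stable chiral LCs of the open chiral Dicke model are continuous time crystals, and we have computed their lifetime. We have also located the exact stability boundary, which affects only one chirality, and proved global attraction and stationary-state order in an explicit region.

Some questions remain. Equation~\eqref{glob} is sufficient, and we do not claim that it is necessary. We have not identified the attractor that replaces an unstable ${\rm CLC}_+$. Result III concerns observables, and we make no claim about the complete Liouvillian spectrum. In the multistable regions, it would be interesting to determine which attractor the stationary state selects.

\onecolumngrid
\newpage
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S.\arabic{equation}}
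\renewcommand{\thesection}{S.\arabic{section}}

Throughout, $c$ and $C$ are positive constants that may depend on the model parameters but not on $N$, $t$ or the stationary state. We write $v=s-r$ and $\zeta=Gz_0=\omega-\omega_z$, and define
\begin{equation}
P(p)=p(p+k),\qquad M(p)=K-2i\omega(p+\kappa),\qquad D(p)=P(p)+M(p).
\end{equation}
Equation~\eqref{rot} then says that $v=P(\partial_t)y$, $r=M(\partial_t)y$ and $s=D(\partial_t)y$. The first line of Eq.~\eqref{cycle} is equivalent to $g_j^2=G(\kappa^2+\Delta_j^2)/(2\omega_c)$ for $j=1,2$. In particular, every pair $|\omega|<\sqrt R$, $\sigma>0$ is realized by some $g_1,g_2$.

\section{Linear stability of the limit cycles and steady states}

\subsection{Stability criterion}
Linearize Eq.~\eqref{rot} about $s=r=s_0>0$, for either root $\omega$. Perturbations tangent to the sphere have the form $\delta s=z_0\theta_1+i\theta_2$, $\delta z=-s_0\theta_1$, and obey
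\begin{equation}
\dot\theta_1=-G\im\delta v,\qquad\dot\theta_2=G(z_0\re\delta v+s_0^2\theta_1).
\end{equation}
In Laplace space $\delta v=(P/D)\delta s=(A_r+iA_i)\delta s$, where
\[
A_r=\frac{P(P+K)}{D_2},\qquad A_i=\frac{2\omega(p+\kappa)P}{D_2},\qquad D_2=(P+K)^2+4\omega^2(p+\kappa)^2 .
\]
The characteristic polynomial is $D_2\,[(p+\zeta A_i)^2+G^2A_r(z_0^2A_r+s_0^2)]=pQ(p)$. The factor $p$ is the phase mode, and
\begin{equation}
Q(p)=p\big[(p^2+kp+K)^2+(ap+kb)^2\big]+\sigma(p+k)(p^2+kp+K).
\end{equation}
Since $Q(0)=kK\sigma$, the fast cycle has a positive real eigenvalue.

Now let $K>0$. We have $Q(i\mu)=2k\,q_e(\mu^2)+i\mu\,q_o(\mu^2)$, with
\begin{equation}
\begin{gathered}
q_e(x)=x^2-(K+ab+\sigma)x+K\sigma/2,\qquad q_o(x)=q_e(x)+B_0-B_1x,\\
B_0=K^2+k^2b^2+(k^2+K/2)\sigma,\qquad B_1=k^2+K+a\omega .
\end{gathered}
\end{equation}
By the Hermite--Biehler theorem~\cite{Gantmacher}, $Q$ is stable exactly when the roots $x_i$ of $q_e$ and $x_i'$ of $q_o$ are real and satisfy $0<x_1<x_1'<x_2<x_2'$. Equivalently, $0<x_1<x_2$ and $q_o(x_1)>0>q_o(x_2)$. Since $q_o(x_i)=B_0-B_1x_i$, $B_0>0$ and $x_1x_2>0$, this means $B_1>0$ and $q_e(B_0/B_1)<0$.

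Put $U=K+b\omega$ and $Y=K/2+a\omega$. Expanding with $a=b+\omega$ gives
\begin{equation}
-B_1^2\,q_e(B_0/B_1)=B_0\big[(k^2+a^2)U+Y\sigma\big]-\tfrac12KB_1^2\sigma .
\end{equation}
If $B_1\le0$, then $U=B_1-k^2-\omega^2$ and $Y=B_1-k^2-K/2$ are both negative, so the right side is negative. Positivity of the right side, which is Eq.~\eqref{crit}, is therefore the only condition. An imaginary root $i\mu$ requires $q_e=q_o=0$. This happens exactly when Eq.~\eqref{crit} is an equality, and then $\mu^2=B_0/B_1$.

\subsection{Difference between the two chiralities}
Suppose that $\omega\le0$ or $\omega_z\le\sqrt R$. Then
\[
U-\omega^2=R-\omega_z\omega>0,\qquad 2U-K=R+3\omega^2-2\omega_z\omega>0,\qquad 2Y=2U-K+2\omega^2>0 .
\]
By the Cauchy--Schwarz inequality, Eq.~\eqref{crit} holds for all $\sigma>0$ if
\begin{equation}
\sqrt{(k^2+a^2)(2k^2U/K+U)}+\sqrt{2KY}>|B_1|,
\end{equation}
where $B_1=k^2+\omega^2+U>0$. The first term exceeds $\sqrt{(k^2+a^2)(k^2+\omega^2)}\ge k^2+|a\omega|$. The second equals $\sqrt{K(K+2a\omega)}\ge K+a\omega-|a\omega|$. Their sum exceeds $B_1$, which completes the proof of Result I.

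If $\omega_z>2\sqrt R$, then $U=R+\omega^2-\omega_z\omega<0$ for $\omega$ near $\sqrt R$, and Eq.~\eqref{crit} fails at small $\sigma$. If $\omega_c<\omega_z<3\omega_c$, set $\kappa=0$ and let $\omega\uparrow\omega_c$. The left side of Eq.~\eqref{crit} minus the right side, divided by $K\sigma/2$, tends to $a\omega_c[\sigma-a(\omega_z-\omega_c)]$ with $a>0$. This is negative for small $\sigma$. By continuity, the criterion fails for some $\omega$ and $\sigma$ at all small $\kappa>0$. These two cases prove the sharpness statements in the main text.

\subsection{Instability of the poles}\label{sec:poles}
Assume that the slow cycle exists and that $\omega_z\omega<R$. If $\omega\ne0$, assume also that $|\omega_f-\omega_z|>G\omega^2/R$. The last quantity is the value of $G$ at the fast root, so this says that the fast cycle is absent. We show that each pole then has one growing complex mode and no neutral mode.

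At the pole $z=\pm1$, a mode $(\alpha_1,\alpha_2^*,s)\propto e^{-i\nu t}$ requires
\begin{equation}
\Phi(\nu)=\omega_z-\nu-z\Big[\frac{g_1^2}{\nu-\omega_c+i\kappa}-\frac{g_2^2}{\nu+\omega_c+i\kappa}\Big]=0 .
\end{equation}
The function $\Phi$ is analytic for $\im\nu\ge0$. For real $\nu$,
\begin{equation}
\im\Phi=\frac{2\kappa Gz\,(\nu-\omega)(R-\omega\nu)}{(\nu^2-R)^2+4\kappa^2\nu^2}.
\end{equation}
As $\nu$ increases, the curve $\Phi(\nu)$ runs from $+\infty$ to $-\infty$ and crosses the real axis only at $\nu=\omega$ and $\nu=\omega_f$.

At $\nu=\omega$, both $\Phi=G(z-z_0)$ and $d\im\Phi/d\nu$ have the sign of $z$, so the crossing is counterclockwise. At $\nu=\omega_f$, the value $\Phi=\omega_z-\omega_f+zG\omega^2/R$ has the sign of $-\omega$. It lies on the same half-axis as the adjacent end of the curve and adds no winding. The argument of $\Phi$ thus increases by $\pi$ along the real axis, and by another $\pi$ along a large semicircle. There is exactly one zero with $\im\nu>0$, and none on the real axis.

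For the example after Result I, $\omega=0.2$, $G=20$, $z_0=-0.39$ and $\sigma=339.16$. The second bracket in Eq.~\eqref{crit} is $58.76\times0.44-0.5\sigma<0$, so the cycle is unstable. Also $\omega_z\omega=1.6<2$ and $\omega_f-\omega_z=2>G\omega^2/R=0.4$, so the fast cycle is absent and both poles are unstable.

\section{Global convergence}

\subsection{Absorbing set}
Let $I=|\alpha_1|^2+|\alpha_2|^2$, so that $|E|\le\sqrt{g_+I}$. We need a function $h$ and a level $h_0>0$ such that $\dot h<0$ for $h>h_0$, and $|E|\le E_m$ for $h\le h_0$.

If $E_m=g_+/\kappa$, take $h=I$ and $h_0=g_+/\kappa^2$, and use $\dot I\le-2\kappa I+2\sqrt{g_+I}$.

Otherwise, take the energy $h=\omega_cI+2\omega_zz+2\re(E^*s)$ and $h_0=3A+2\omega_z$, where $A=g_+/\omega_c$. Then $\dot h=-2\kappa[\omega_cI+\re(E^*s)]$. If $h>h_0$, then $I>g_+/\omega_c^2$ and so $\dot h<0$. If $h\le h_0$, then $(\sqrt{g_+I}-A)^2\le4A^2+4A\omega_z$, and so $|E|\le3A+\omega_z$.

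In both cases $h$ is comparable to $I$ at large $I$, and $\dot h\le-ch$ on $\{h\ge h'\}$ for each $h'>h_0$. Since Eq.~\eqref{glob} is strict, we may enlarge $E_m$ slightly. Then $|E|\le E_m$ on a compact set $\mathcal K=\{h\le h_1\}$ with $h_1>h_0$, which every trajectory enters and never leaves.

\subsection{Lyapunov function}
Equation~\eqref{rot} gives $\re(r^*\dot s)+z_0\dot z=0$, and hence $\dot V_0=K\re(u^*\dot u)-\re(\dot r^*v)$. Inserting $\dot r=M(\partial_t)u$ and $v=\dot u+ku$ proves Eq.~\eqref{V0dot}.

Next, differentiating the spin equation gives $\ddot s-i\zeta\dot s=-iG(z\dot r+\dot zr)$. Here $|\dot z|=G|\im(vs^*)|\le G|v||s|$ and $G|r|\le E_m$ on $\mathcal K$. Using $z^2+|s|^2=1$, we obtain
\begin{equation}\label{Piform}
\Pi[u]:=|\ddot s-i\zeta\dot s|^2-G^2|\dot r|^2-G^2E_m^2|v|^2\le0\qquad\text{on }\mathcal K .
\end{equation}
Because $\dot s=D(\partial_t)u$, this is a Hermitian form in $u$ and its first three derivatives. We define the symbol of such a form as its value on $u=e^{-i(\nu-\omega)t}$. The bracket in Eq.~\eqref{V0dot} has symbol $R-\omega\nu$, and $\Pi[u]$ has symbol
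\begin{equation}
\begin{aligned}
\Pi(\nu)&=(\nu-\omega_z)^2\big[(\nu^2-R)^2+4\kappa^2\nu^2\big]-\Pi_-(\nu),\\
\Pi_-(\nu)&=G^2\big[(R+\omega^2-2\omega\nu)^2+4\kappa^2\omega^2\big]+G^2E_m^2\big[(\nu-\omega)^2+4\kappa^2\big].
\end{aligned}
\end{equation}

We claim that for some $\ell>0$,
\begin{equation}\label{pos}
R-\omega\nu+\ell\,\Pi(\nu)>0\qquad\text{for all real }\nu .
\end{equation}
For $\omega=0$, any small $\ell$ works. For $\omega\ne0$, let $F(x)=(\sqrt x-\omega_z)_+^2(x-R)_+^2$, where the subscript denotes the positive part. This function is convex on $x\ge0$, as a product of nonnegative increasing convex functions. Therefore
\[
\Pi(\nu)\ge F(\nu^2)-\Pi_-(\nu)\ge\Pi_0(\nu):=F(\omega_f^2)+F'(\omega_f^2)(\nu^2-\omega_f^2)-\Pi_-(\nu).
\]
Equation~\eqref{glob} implies $F(\omega_f^2)>G^2[4R^2+E_m^2(\omega_f^2+4\kappa^2)]$. The right side is at least $\Pi_-(\omega_f)$, because $K^2+4\kappa^2\omega^2\le4R^2$ and $|\omega_f-\omega|\le|\omega_f|$. It is also at least $G^2(4\omega^2+E_m^2)(\omega_f^2-R)$, because $\omega^2(\omega_f^2-R)=RK$.

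The first comparison gives $\Pi_0(\omega_f)>0$. The second, together with $F'(\omega_f^2)\ge F(\omega_f^2)/(\omega_f^2-R)$, shows that the quadratic $\Pi_0$ is convex. Hence
\[
\Pi(\nu)\ge\Pi_0(\omega_f)+\Pi_0'(\omega_f)(\nu-\omega_f).
\]
Since $\Pi(\omega_z)<0$ and $|\omega_f|>\omega_z$, the slope $\Pi_0'(\omega_f)$ has the sign of $\omega$. Choosing $\ell=\omega/\Pi_0'(\omega_f)$ proves Eq.~\eqref{pos}.

We now use the standard construction of storage functions from quadratic differential forms~\cite{WT}. The sextic in Eq.~\eqref{pos} exceeds $c[1+(\nu-\omega)^2+(\nu-\omega)^4]$ for small $c$. The difference is a nonnegative polynomial, so it is the symbol of $|J(\partial_t)u|^2$ for some complex cubic $J$. The form
\begin{equation}
K|u|^2+\omega\im(u^*\dot u)+\ell\,\Pi[u]-c\big(|u|^2+|\dot u|^2+|\ddot u|^2\big)-|J(\partial_t)u|^2
\end{equation}
thus has zero symbol. Write it as $\sum f_{jl}\,u^{(j)*}u^{(l)}$. The polynomial $\sum f_{jl}p_1^jp_2^l$ vanishes on $p_1=-p_2$ and is divisible by $p_1+p_2$. Consequently the form equals $\dot\Psi$, where $\Psi$ is a Hermitian form in $(u,\dot u,\ddot u)$.

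By Eq.~\eqref{rot}, $V=V_0+2\kappa\Psi$ is a $U(1)$-invariant polynomial on phase space. Equations~\eqref{V0dot} and \eqref{Piform} give $\dot V\le-2\kappa c(|u|^2+|\dot u|^2+|\ddot u|^2)$ on $\mathcal K$. This sum controls $|u|^2+|v|^2+|(z-z_0)s|^2$, since $D(\partial_t)u=iG[(z_0-z)s+zv]$. Let $\mathcal Z$ be the union of the cycle and the two poles, and let $d$ be the distance to $\mathcal Z$. As $|z_0|<1$, we conclude that
\begin{equation}\label{lyap}
\dot V\le-c\,d^2\qquad\text{on }\mathcal K .
\end{equation}

\subsection{Convergence to the cycle}
By Eq.~\eqref{lyap} and LaSalle's principle, every trajectory converges to one component of $\mathcal Z$. For $\omega\neq0$, Eq.~\eqref{glob} implies $|\omega_f|-\omega_z>2G\omega^2/K>G\omega^2/R$. Section~\ref{sec:poles} therefore applies, as it does for $\omega=0$. Both poles are saddles, and their stable manifolds have measure zero.

Almost every trajectory thus tends to the cycle, where $V=0$, so $V\ge0$ on $\mathcal K$. Near the cycle $V\le Cd^2$, since $V$ is quadratic in quantities that vanish there. Integrating Eq.~\eqref{lyap} over unit time gives $V\ge cd^2$ there, because $|\dot d|\le Cd$. Hence $d$ decays exponentially and the cycle is stable. This proves Result II.

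In the regime of Eq.~\eqref{fast}, use units with $R=1$. Then $G\le1/3$ and $GE_m\le4/9$. Existence of the cycle gives $|\omega|<\omega_z+G\le2/3$, so $|\omega_f|>3/2$. After division by $|\omega_f|$, the left side of Eq.~\eqref{glob} increases with $|\omega_f|$ and the right side decreases. At $|\omega_f|=3/2$ the left side is at least $35/24$ and the right side is at most $\sqrt{136}/9<35/24$. The condition therefore holds.

\section{Dynamics at finite atom number}

\subsection{Exact phase-space equation}
Let $|\mathbf x\rangle$ be the product of photon coherent states with amplitudes $\sqrt N\alpha_j/2$ and the spin coherent state along $\mathbf n$, where $s=n_x-in_y$ and $z=n_z$. Define $T(f)=\int f(\mathbf x)|\mathbf x\rangle\langle\mathbf x|\,d\mathbf x$, normalized by $T(1)=1$. Then $\E f=\Tr[\rho T(f)]$ is an average over the Husimi probability distribution $\Prob$. We have $S^\mu=(N/2+1)T(n_\mu)$.

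Left multiplication of $T(f)$ by an operator acts on $f$ as
\begin{equation}
\hat a_j\to\frac{\sqrt N}2\alpha_j,\qquad
\hat a_j^\dagger\to\frac{\sqrt N}2\alpha_j^*-\frac2{\sqrt N}\partial_{\alpha_j},\qquad
\mathbf S\to\Big(\frac N2+1\Big)\mathbf n-\frac12\mathbf X,
\end{equation}
where $\mathbf X=\nabla+i\,\mathbf n\times\nabla$ and $\nabla$ is the gradient on the sphere. These rules follow by differentiating $|\mathbf x\rangle\langle\mathbf x|$ and integrating by parts. Right multiplication follows by taking adjoints. As for the closed Dicke model~\cite{AH}, the resulting equation stops at second order:
\begin{equation}\label{gen}
\begin{gathered}
\mathcal L^\dagger T(f)=T\big(\dot f+N^{-1}\mathcal Bf\big),\\
\mathcal B=8\kappa\sum_j\partial_{\alpha_j}\partial_{\alpha_j^*}+\big[ig_1\partial_{\alpha_1}(X^--2s)+ig_2\partial_{\alpha_2}(X^+-2s^*)+{\rm c.c.}\big].
\end{gathered}
\end{equation}
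Here $\dot f$ is the derivative along Eq.~\eqref{mf} in the laboratory frame, and $X^\pm=X_x\pm iX_y$. We will need
\begin{equation}\label{X}
X^-z=-(1+z)s,\qquad X^+z=(1-z)s^*,\qquad X^-s^*=(1+z)^2,\qquad X^+s=(1-z)^2 .
\end{equation}
The operator $\mathcal B$ is real and $U(1)$ invariant, and its coefficients are bounded and independent of $N$.

The total photon number obeys $\mathcal L^\dagger\hat n\le-\kappa\hat n+{\rm const}$, so the evolution preserves the trace and has a stationary state. If $f$ is smooth and constant outside a compact set, then $T(f)$ lies in the domain of $\mathcal L^\dagger$, and $\frac d{dt}\E f=\E(\dot f+\mathcal Bf/N)$ for every state. Below we adapt the Lyapunov method for diffusions~\cite{Khas}. We never use positivity of the diffusion matrix.

\subsection{Phase diffusion constant}
Near a stable cycle, use $\arg s$ and five $U(1)$-invariant coordinates that vanish on the cycle. Stability provides a positive quadratic form $W$ in these five coordinates and a number $w>0$ such that $\dot W\le-cW$ for $W\le3w$. Outside this neighborhood we set $W=\infty$. The asymptotic phase~\cite{Guck}
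\[
\Theta=\arg s+\int_0^\infty\Big(\frac{d\arg s}{dt}+\omega\Big)dt
\]
is smooth in the neighborhood, since the transverse coordinates and their derivatives with respect to the initial point decay exponentially. It obeys $\dot\Theta=-\omega$ and equals $\arg s$ on the cycle. From Eq.~\eqref{gen},
\begin{equation}
\begin{gathered}
\mathcal Be^{i\Theta}=e^{i\Theta}\big[i\mathcal B\Theta-\Gamma(\Theta)\big],\\
\Gamma(\Theta)=8\kappa\sum_j|\partial_{\alpha_j}\Theta|^2+2\re\big[ig_1\,\partial_{\alpha_1}\Theta\,X^-\Theta+ig_2\,\partial_{\alpha_2}\Theta\,X^+\Theta\big].
\end{gathered}
\end{equation}
Both terms in the first bracket are constant on the cycle by symmetry. We define
\begin{equation}\label{shift}
\varpi=-\mathcal B\Theta\big|_{\rm cycle}
\end{equation}
and now show that $\Gamma(\Theta)=\mathcal D$ on the cycle.

At the point $s=s_0$, the fields are $\alpha_j^0=-ig_js_0/(\kappa+i\Delta_j)$, with $|\alpha_j^0|^2=Gs_0^2/(2\omega_c)$. The linearized equations in the rotating frame give
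\[
\delta\dot z=s_0\im(\delta E+G\,\delta s)=-\frac d{dt}\re(\alpha_1^0\delta\alpha_1-\alpha_2^0\delta\alpha_2).
\]
Hence $\Lambda=2\delta z+2\re(\alpha_1^0\delta\alpha_1-\alpha_2^0\delta\alpha_2)$ is conserved. So is $d\Theta$, and the zero eigenvalue is simple. It follows that $d\Theta=\Lambda/\Lambda_0$, where $\Lambda_0$ is the value of $\Lambda$ on the rotation $\delta\alpha_1=i\alpha_1^0$, $\delta\alpha_2=-i\alpha_2^0$, $\delta z=0$:
\begin{equation}
\Lambda_0=-\frac{2\kappa Gs_0^2}{\omega_c}\sum_j\frac{\Delta_j}{\kappa^2+\Delta_j^2}=-\frac{4\kappa Gs_0^2K}{K^2+4\kappa^2\omega^2}.
\end{equation}
Using Eq.~\eqref{X},
\begin{equation}
\Gamma(\Lambda)=\frac{Gs_0^2}{2\omega_c}\big[16\kappa-4\kappa(1+z_0)-4\kappa(1-z_0)\big]=\frac{4\kappa Gs_0^2}{\omega_c}.
\end{equation}
The ratio $\Gamma(\Lambda)/\Lambda_0^2$ is Eq.~\eqref{D}.

Let $\eta(W)$ be a smooth cutoff, equal to $1$ for $W\le w$ and $0$ for $W\ge2w$, and set $f=\eta e^{i\Theta}$. We have shown that
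\begin{equation}\label{quasi}
\dot f+N^{-1}\mathcal Bf=\lambda_Nf+\mathcal R,\qquad
|\mathcal R|\le\frac CN\eta\sqrt W+C\mathbf 1_{W\ge w},\qquad
|s-s_0f|\le C\eta\sqrt W+C\mathbf 1_{W\ge w}.
\end{equation}
Applying Eq.~\eqref{gen} to $\eta W$ also gives
\begin{equation}\label{width}
\frac d{dt}\E(\eta W)\le-c\,\E(\eta W)+C/N+C\,\Prob(W\ge w).
\end{equation}
Write $O(N^{-\infty})$ for a quantity that is $O(N^{-j})$ for every $j$. The remaining task in both parts of Result III is to prove
\begin{equation}\label{conc}
\Prob(W\ge w)=O(N^{-\infty}).
\end{equation}
Equation~\eqref{width} then gives $\E(\eta W)\le C/N$, both for a stationary state and for a coherent state started on the cycle. Equation~\eqref{quasi} in turn gives
\begin{equation}\label{errors}
\E|\mathcal R|^2\le CN^{-3},\qquad\E|s-s_0f|^2\le C/N .
\end{equation}

\subsection{Coherent initial states}
Choose closed intervals $J_0\supset J_1\supset\cdots$ in $(0,w)$, each inside the interior of the previous one. Let $\varphi_i$ rise smoothly from $0$ to $1$ across $J_i$, with $\varphi_i'>0$ on $J_{i+1}$. Equation~\eqref{gen} gives
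\begin{equation}\label{band}
\frac d{dt}\E\varphi_i(W)\le-c_i\,\Prob(W\in J_{i+1})+\frac{C_i}N\,\Prob(W\in J_i).
\end{equation}
Initially $\E\varphi_i(W)$ is exponentially small in $N$. Integrating in time and using induction on $i$, we find
\[
\int_0^t\Prob(W\in J_i)\,dt'\le C_i(1+t)N^{-i},\qquad
\Prob(W\ge w)\le\E\varphi_i(W)\le C_i(1+t)N^{-i-1}.
\]
Thus Eqs.~\eqref{conc} and \eqref{errors} hold uniformly for $t\le N^m$, and $\frac d{dt}\E f=\lambda_N\E f+O(N^{-3/2})$. Since $\re\lambda_N=-\mathcal D/N$, the accumulated error is $O(N^{-1/2})$. Replacing $s_0\E f$ by $\E s=2\langle S^-\rangle/(N+2)$ proves Eq.~\eqref{life}.

\subsection{Stationary states}
Assume the hypotheses of Result II, and let $\rho$ be stationary. Then $\E(\dot g+\mathcal Bg/N)=0$ for every test function $g$. We prove Eq.~\eqref{conc} in three steps.

\emph{Large fields.} Let $h_0<h'<h''$ and $j\ge-1/2$. Take $g=\psi(h)$, where $\psi'=h^j$ is smoothly switched on between $h'$ and $h''$ and switched off between $L$ and $2L$. We have $\dot h\le-ch$, and $|\mathcal Bg|\le Ch^{j+1/2}$ uniformly in $L$. Letting $L\to\infty$ gives
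\begin{equation}
\E\big(h^{j+1}\mathbf 1_{h\ge h''}\big)\le\frac CN\,\E\big(h^{j+1/2}\mathbf 1_{h\ge h'}\big).
\end{equation}
Iterating from $j=-1/2$ with nested thresholds shows that $\E(h^j\mathbf 1_{h\ge h'})=O(N^{-\infty})$ for all $j$ and all $h'>h_0$. We may therefore use test functions of polynomial growth and neglect the exterior of $\mathcal K$.

\emph{Points away from $\mathcal Z$.} Let $\mathbf x\in\mathcal K\setminus\mathcal Z$. We may assume that $V(\mathbf x)$ is not one of the at most three values that $V$ takes on $\mathcal Z$. Otherwise we add to $V$ a small bump supported near $\mathbf x$, which preserves Eq.~\eqref{lyap} with a smaller $c$. Choose nested intervals $J_i$ around $V(\mathbf x)$ that avoid those values. The argument of Eq.~\eqref{band}, applied to $\varphi_i(V)$, gives
\[
\Prob(V\in J_{i+1})\le\frac{C_i}N\,\Prob(V\in J_i)+O(N^{-\infty}).
\]
Taking intervals that all contain a fixed neighborhood of $V(\mathbf x)$, we see that a neighborhood of $\mathbf x$ has probability $O(N^{-\infty})$. By compactness, so does the complement of any neighborhood of $\mathcal Z$, even with polynomial weights.

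\emph{The poles.} Fix the pole $z=\varepsilon=\pm1$. Let $\chi(z)\in[0,1]$ be smooth, equal to $1$ near $\varepsilon$ and to $0$ near $z_0$ and $-\varepsilon$. Terms containing derivatives of $\chi$ are $O(N^{-\infty})$ by the previous step. Taking $g=\chi V$ and using Eq.~\eqref{lyap}, we obtain
\begin{equation}\label{polew}
N\,\E(\chi d^2)\le C\,\E\chi+O(N^{-\infty}).
\end{equation}
Let $\lambda$ be the growing eigenvalue found in Sec.~\ref{sec:poles}, and let $\gamma=\re\lambda>0$. The corresponding coordinate is
\begin{equation}
\xi=s+\beta_1\alpha_1+\beta_2\alpha_2^*,\qquad
\beta_{1,2}=\frac{i\varepsilon g_{1,2}}{\lambda+\kappa\pm i\omega_c},\qquad
\dot\xi=\lambda\xi+i(z-\varepsilon)E .
\end{equation}
By Eqs.~\eqref{gen} and \eqref{X}, the value of $\mathcal B|\xi|^2$ at the pole is
\begin{equation}
b_0=\begin{cases}8\kappa|\beta_2|^2-8\gamma|\beta_1|^2,&\varepsilon=+1,\\ 8\kappa|\beta_1|^2-8\gamma|\beta_2|^2,&\varepsilon=-1.\end{cases}
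\end{equation}
Within a small distance $\varrho$ of the pole, $\frac d{dt}|\xi|^2\ge2\gamma|\xi|^2-C\varrho^2d^2$ and $\mathcal B|\xi|^2\ge b_0-C\varrho$. Taking $g=\chi|\xi|^2$ and using Eq.~\eqref{polew} gives
\begin{equation}\label{polebal}
2\gamma N\,\E(\chi|\xi|^2)+(b_0-C\varrho)\,\E\chi\le O(N^{-\infty}),
\end{equation}
with $C$ independent of $\varrho$.

The constant $b_0$ may be negative, and here the uncertainty principle enters. With the other variables fixed, the distribution of $\alpha_j$ is the Husimi function of a positive operator. Since $(\hat a_j+\mu)(\hat a_j+\mu)^\dagger\ge1$ for every complex $\mu$, we have
\[
N\,\E(\chi|\xi|^2)\ge4|\beta_j|^2\,\E\chi,\qquad j=1,2 .
\]
This cancels the negative part of $b_0$ in Eq.~\eqref{polebal} and leaves
\[
\big(8\kappa\min_j|\beta_j|^2-C\varrho\big)\,\E\chi\le O(N^{-\infty}).
\]
Fixing $\varrho$ small gives $\E\chi=O(N^{-\infty})$. This proves Eq.~\eqref{conc}, and hence Eq.~\eqref{errors}.

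\subsection{Stationary autocorrelation}
For bounded $g$, define $\mathcal C_g(t)=\Tr[(e^{t\mathcal L^\dagger}T(g))\,T(s^*)\rho]$. Both $T$ and $e^{t\mathcal L^\dagger}$ are unital and completely positive, so each obeys the Kadison--Schwarz inequality $\Xi(A)\Xi(A)^\dagger\le\Xi(AA^\dagger)$. Combining this with the Cauchy--Schwarz inequality, $\|T(s^*)\|\le1$ and the stationarity of $\rho$, we get
\begin{equation}
|\mathcal C_g(t)|\le\big(\E|g|^2\big)^{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
Equations~\eqref{quasi} and \eqref{errors} now give $\dot{\mathcal C}_f=\lambda_N\mathcal C_f+O(N^{-3/2})$ and $\mathcal C_s=s_0\mathcal C_f+O(N^{-1/2})$. Therefore
\[
\mathcal C_s(t)=e^{\lambda_Nt}\mathcal C_s(0)+O(N^{-1/2}),
\]
uniformly in $t\ge0$.

Finally, $\mathcal C_s(t)=4\langle S^-(t)S^+(0)\rangle/(N+2)^2$. The identity $S^-S^+=\mathbf S^2-(S^z)^2-S^z$ and the bound $\langle(T(z)-z_0)^2\rangle\le\E(z-z_0)^2\le C/N$ give $\mathcal C_s(0)=s_0^2+O(N^{-1/2})$. This proves Eq.~\eqref{corr}.

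\end{document}
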